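# Freezing the density: a short proof of the Contreras–Dolgopyat regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras and Dolgopyat proved that the invariant density of a piecewise expanding unimodal map with $C^{k+1}$ branches has Taylor expansions of order $k$ outside a set of Hausdorff dimension zero. They also proved that it is non-differentiable at uncountably many points if the critical orbit is dense. We give a short proof, using only that the density is invariant, nonnegative and of bounded variation. It needs neither mixing nor a spectral gap, and it produces all the Taylor coefficients at once. We also correct the statement on bounded variation of the last coefficient.

## 1. Introduction

Let $I=[0,1]$, $0<c<1$, $I_1=(0,c)$, $I_2=(c,1)$ and $k\ge1$. Let $f:I\to I$ be a *piecewise expanding unimodal map with $C^{k+1}$ branches*. This means that $f$ is continuous, its restrictions $f_i$ to the closed intervals $\bar I_i$ are $C^{k+1}$ with $|f_i'|>1$, and $f_1',f_2'$ have opposite signs. Fix $\lambda$ with $1<\lambda<\inf|f'|$, and put $c_n=f^n(c)$.

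By the theorem of Lasota and Yorke [LY], a piecewise $C^2$ interval map with $\inf|f'|>1$ has an absolutely continuous invariant probability measure, and the density of any such measure agrees almost everywhere with a function of bounded variation. For unimodal maps the measure is unique [LiY]. Let $\rho$ be its density. We quote no other result from dynamics.

We extend $\rho$ by zero to $\mathbb R$ and take its right-continuous version. Any version lying between the two one-sided limits would do equally well (Remark 3).

**Theorem.** *There are bounded functions $\rho_0=\rho,\rho_1,\dots,\rho_k$ on $I$ and a set $\mathcal N\subset I$ of Hausdorff dimension zero with the following properties.*

**(i)** *For $x\in I\setminus\mathcal N$ and $0\le j\le k$,*
$$\rho_j(y)=\sum_{m=0}^{k-j}\frac{\rho_{j+m}(x)}{m!}(y-x)^m+o\big(|y-x|^{k-j}\big)\qquad(y\to x).$$
*In particular, $\rho_j'=\rho_{j+1}$ outside $\mathcal N$ for $j<k$, and the set where $\rho$ is not differentiable has Hausdorff dimension zero.*

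**(ii)** *The functions $\rho_0,\dots,\rho_{k-1}$ have bounded variation. So does $\rho_k$ if $f_1^{(k+1)}$ and $f_2^{(k+1)}$ have bounded variation.*

**(iii)** *If the critical orbit is dense in a nondegenerate interval $K$, then $\rho$ is non-differentiable on a residual, hence uncountable, subset of $K$.*

Parts (i) and (iii) contain all of [CD, Theorem 1.2 (A), (B), (C)], under the stated $C^{k+1}$ hypothesis.

Parts (i) and (ii) give [CD, Theorem 1.1] with one necessary correction. That theorem asserts that $\rho_k$ has bounded variation for all $C^{k+1}$ branches. This is false for every $k$, as we show in Section 6. The argument in [CD] uses more smoothness than is stated: §3.1 takes $f''/f'$ to have bounded variation, and §4.5 takes $f\in C^{k+2}$.

### Earlier work

Sacksteder [Sa] and Krzyżewski [K] proved smoothness of the density for smooth expanding maps. In the piecewise smooth case, Szewc [Sz] proved that $\rho$ is $C^k$ off the closure of the critical orbits. That closure may contain an interval.

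Baladi [B] split $\rho$ into a sum of jumps along the critical orbit and a continuous part. For mixing maps with $C^3$ branches and $c$ not periodic, she showed that the derivative of the continuous part has bounded variation. González Tokman, Hunt and Wright [GHW] showed that this part is Lipschitz for $C^2$ branches. Butterley, Canestrari and Jain [BCJ] constructed Banach spaces adapted to jumps along such orbits.

The only proof of the full theorem known to me is that of Contreras and Dolgopyat [CD]; see also [C]. It uses the Lasota–Yorke inequality and exponential convergence of the iterates of the transfer operator. Each $\rho_j$ is written as a finite sum of multiple series of nested weighted transfer operators, and this class of series is shown to be closed under differentiation. The jump and continuous parts are then analysed, and a further induction gives the Taylor expansion.

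### What is new

We replace that construction by one device. In the $n$-th iterate of the invariance equation,
$$\rho(y)=\sum_\psi\rho(\psi(y))\,|\psi'(y)|,$$
where $\psi$ runs over the inverse branches of $f^n$, we freeze the rough factors at a base point $x$:
$$G_{n,x}(y)=\sum_\psi\rho(\psi(x))\,|\psi'(y)|.$$
This is a $C^k$ function of $y$. Invariance shows that it converges in $C^k$ to a function $G_x$. Bounded variation shows that $G_x$ changes very little with $x$. The Taylor expansion of $\rho$ at $x$ is then the ordinary Taylor expansion of $G_x$. These two estimates form Proposition 2, which is the new step. The proof dispenses with the mixing hypothesis of [CD], and for (i) and (ii) it does not use unimodality either (Remark 4).

The other ingredients are familiar, and we prove them in full. Lemma 1 is the classical distortion estimate. The products in its proof are those that give densities on unstable manifolds, as in [L]. The covering argument for $\mathcal N$ is that of [CD]. In Section 5, the jump formula appears in [B] and [CD], the growing-interval argument goes back to [LiY], and the category argument is Fort's [F].

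## 2. Inverse branches

The letter $C$ denotes constants that may depend on $f,\rho,k,\lambda$, but not on points, words or $n$. For $0\le r\le k$ put
$$\|h\|_r=\sum_{j=0}^r\frac1{j!}\sup_I|h^{(j)}|,\qquad \|h\|=\|h\|_k .$$
By Leibniz's rule these norms are submultiplicative.

Extend each $f_i$ to a $C^{k+1}$ diffeomorphism of $\mathbb R$ that is affine near $\pm\infty$ and satisfies $|f_i'|\ge\lambda$. To do so, continue $f_i'$ past each endpoint by its Taylor polynomial of degree $k$, with the nonconstant terms multiplied by a smooth cutoff of small support.

Put $\psi_i=f_i^{-1}$ and $g_i=|\psi_i'|$. Each $g_i$ is bounded away from zero and has bounded derivatives up to order $k$. Invariance of $\rho$ reads
$$\rho=\sum_{i=1}^2 g_i\cdot(\mathbf 1_{I_i}\rho)\circ\psi_i\qquad\text{a.e. on }\mathbb R.\tag{1}$$

For finite words $w$ in the letters $1,2$, define $\psi_\emptyset=\mathrm{id}$, $\psi_{wi}=\psi_i\circ\psi_w$ and $g_w=|\psi_w'|$. Writing $|w|$ for the length of $w$, we have
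$$g_{wi}=g_w\cdot(g_i\circ\psi_w),\qquad g_w\le\lambda^{-|w|}.$$

**Lemma 1.** *For every word $w$, letter $i$ and point $x\in I$,*
$$\text{(a)}\quad\|g_i\circ\psi_w-g_i(\psi_w(x))\|\le C\lambda^{-|w|},\qquad\qquad\text{(b)}\quad\|g_w\|\le Cg_w(x)\le C\lambda^{-|w|}.$$

*Proof.* We prove both bounds for $\|\cdot\|_r$ by induction on $r$. For $r=0$, (a) follows from the mean value theorem.

In any of these norms, (a) implies (b). Indeed, $g_w/g_w(x)$ is the product of the functions $(g_i\circ\psi_v)/g_i(\psi_v(x))$ over the nonempty prefixes $vi$ of $w$. Its norm is therefore at most $\prod_{m\ge0}(1+C\lambda^{-m})<\infty$.

Finally, suppose (b) holds for some $r<k$. The chain rule gives $\|g_i'\circ\psi_w\|_r\le C$, so
$$\|(g_i\circ\psi_w)'\|_r\le\|g_i'\circ\psi_w\|_r\,\|g_w\|_r\le C\lambda^{-|w|}.$$
Together with the case $r=0$, this gives (a) for $r+1$. ∎

Next we record where $\psi_w$ is an inverse branch of the original map. Put
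$$D_\emptyset=(0,1),\qquad D_{wi}=\{x\in D_w:\psi_{wi}(x)\in I_i\},\qquad S_n=\bigcup_{m=0}^n f^m(\{0,c,1\}).$$
Each $D_w$ is an open interval, possibly empty, on which $f^{|w|}\circ\psi_w=\mathrm{id}$. We need two facts about the words of a given length $n$.

**(F1)** *The intervals $\psi_w(D_w)$ are pairwise disjoint.* Indeed, $w$ read backwards is the itinerary of every point of $\psi_w(D_w)$.

**(F2)** *The endpoints of a nonempty $D_w$ lie in $S_n$.* This follows by induction. An endpoint $x$ of $D_{wi}$ is either an endpoint of $D_w$, or lies in $D_w$ and satisfies $p:=\psi_{wi}(x)\in\partial I_i$. In the second case $x=f^{|w|+1}(p)$.

The *$n$-cells* are the intervals $[s,s')$ between consecutive points of $S_n$, together with $\{1\}$. They partition $I$, and there are at most $3(n+1)$ of them.

## 3. Freezing the density

**Proposition 2.** *There are functions $G_x\in C^k(I)$, for $x\in I$, such that $G_x(x)=\rho(x)$, $\|G_x\|\le C$, and*
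$$\|G_x-G_y\|\le C\lambda^{-n}\qquad\text{whenever $x$ and $y$ lie in the same $n$-cell.}\tag{2}$$

*Proof.* The function $\mathbf 1_{D_w}\cdot(\rho\circ\psi_w)$ has bounded variation. Let $a_w\ge0$ be its right-continuous version, so that $a_\emptyset=\rho$. Composing (1) with $\psi_w$ and multiplying by $\mathbf 1_{D_w}$ gives
$$a_w=\sum_i a_{wi}\cdot(g_i\circ\psi_w)\tag{3}$$
almost everywhere. Both sides are right-continuous, so (3) holds everywhere. Define
$$G_{n,x}=\sum_{|w|=n}a_w(x)\,g_w\in C^k(I).$$

*Convergence.* By (3),
$$G_{n+1,x}-G_{n,x}=\sum_{|w|=n}\sum_i a_{wi}(x)\,g_w\cdot\big[g_i\circ\psi_w-g_i(\psi_w(x))\big].$$
The brackets vanish at $x$. Hence $G_{n,x}(x)=G_{0,x}(x)=\rho(x)$ for all $n$. Since the $g_i$ are bounded away from zero, (3) also gives $\sum_i a_{wi}\le Ca_w$. Lemma 1 now yields
$$\|G_{n+1,x}-G_{n,x}\|\le C\lambda^{-n}\sum_{|w|=n}a_w(x)g_w(x)=C\lambda^{-n}\rho(x).$$
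As $\rho$ is bounded, $G_{n,x}$ converges in $C^k(I)$ to a function $G_x$ with $G_x(x)=\rho(x)$, $\|G_x\|\le C$ and
$$\|G_x-G_{n,x}\|\le C\lambda^{-n}.\tag{4}$$

*Dependence on $x$.* Let $x\ne y$ lie in an $n$-cell $[s,s')$, and let $|w|=n$. By (F2), the interval $(s,s')$ is either disjoint from $D_w$ or contained in it. In the first case $a_w(x)=a_w(y)=0$. In the second case $|a_w(x)-a_w(y)|$ is at most the variation of $\rho$ on $\psi_w(D_w)$. By Lemma 1(b) and (F1),
$$\|G_{n,x}-G_{n,y}\|\le C\lambda^{-n}\sum_{|w|=n}|a_w(x)-a_w(y)|\le C\lambda^{-n}\operatorname{var}\rho.$$
Together with (4), this proves (2). ∎

## 4. Taylor expansions and bounded variation

For $0\le j\le k$ define
$$\rho_j(x)=G_x^{(j)}(x),$$
the $j$-th derivative of $y\mapsto G_x(y)$ at $y=x$. These functions are bounded, and $\rho_0=\rho$.

**Proof of (i).** Fix $\beta\in(\lambda^{-1/k},1)$ and put
$$\mathcal N=\{x\in I:\operatorname{dist}(x,S_n)\le\beta^n\text{ for infinitely many }n\}.$$
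For every $N$, this set is covered by the closed intervals of length $2\beta^n$ centred at the points of $S_n$, with $n\ge N$. For every $t>0$ we have $\sum_{n\ge N}3(n+1)(2\beta^n)^t\to0$ as $N\to\infty$. Thus $\mathcal N$ has Hausdorff dimension zero.

Let $x\notin\mathcal N$. For $y\ne x$, define $n$ by $\beta^{n+1}<|y-x|\le\beta^n$. When $y$ is close to $x$, we have $\operatorname{dist}(x,S_n)>\beta^n$, so $x$ and $y$ lie in the same $n$-cell. By (2) and the choice of $\beta$,
$$|\rho_j(y)-G_x^{(j)}(y)|=|G_y^{(j)}(y)-G_x^{(j)}(y)|\le C\lambda^{-n}=o\big(|y-x|^k\big).$$
Taylor's theorem for the $C^{k-j}$ function $G_x^{(j)}$ at $x$ gives (i). ∎

**Proof of (ii) for $j<k$.** Let $\pi_n(x)$ be the left endpoint of the $n$-cell containing $x$. Put
$$u_n(x)=G_{\pi_n(x)}^{(j)}(x),\qquad u_{-1}=0.$$
By (2), $u_n\to\rho_j$ uniformly. By Proposition 2 again, on each $n$-cell the difference $u_n-u_{n-1}$ equals $h^{(j)}$ for a single function $h$ with $\|h\|\le C\lambda^{-n}$. For $j<k$ we have
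$$\sup_I|h^{(j)}|+\operatorname{var}_I h^{(j)}\le C\|h\|.\tag{5}$$
Adding the variations on the cells and the jumps between them gives $\operatorname{var}(u_n-u_{n-1})\le C(n+1)\lambda^{-n}$. This is summable, so $\rho_j$ has bounded variation. ∎

The case $j=k$ is treated in Section 6.

## 5. Non-differentiability

**Proof of (iii).** We show that $\rho$ jumps at every $c_n$ with $n\ge1$, and then apply Baire's theorem.

*The limits $\rho(c\pm)$ are positive.* Call a nonempty open interval $J\subset I$ *good* if $\operatorname{ess\,inf}_J\rho>0$. A good interval exists because $\rho$ is right-continuous and not identically zero. If $J$ is good and $c\notin J$, then $f(J)$ is good by (1), and it is at least $\lambda$ times as long as $J$. This growth cannot continue forever, so some good interval contains $c$.

*The jumps.* Write $\Delta u(x)=u(x+)-u(x-)$. The function $\sigma=\Delta\rho$ belongs to the space $\ell^1(\mathbb R)$ of absolutely summable families, because $\rho$ has bounded variation. Taking jumps in (1) gives
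$$\sigma(x)=\sum_i\psi_i'(x)\,\Delta(\mathbf 1_{I_i}\rho)(\psi_i(x)).$$
Here $\Delta(\mathbf 1_{I_i}\rho)$ vanishes off $\bar I_i$ and equals $\sigma$ on $\bar I_i\setminus\{c\}$. At $c$ it equals $-\rho(c-)$ for $i=1$, and $\rho(c+)$ for $i=2$.

Let $\delta_y=\mathbf 1_{\{y\}}$. Define an operator $M$ on $\ell^1(\mathbb R)$ by $M\delta_y=\delta_{f(y)}/f'(y)$ for $y\in I\setminus\{c\}$, and $M\delta_y=0$ otherwise. The jump equation becomes
$$\sigma=A\delta_{c_1}+M\sigma,\qquad A=\frac{\rho(c+)}{f_2'(c)}-\frac{\rho(c-)}{f_1'(c)}.$$
We have $A\ne0$, since $\rho(c\pm)>0$ and the two slopes have opposite signs. As $M$ has norm at most $1/\lambda<1$, it follows that $\sigma=A\sum_{n\ge0}M^n\delta_{c_1}$.

The critical orbit is dense in $K$, hence infinite. So the points $c,c_1,c_2,\dots$ are distinct, and
$$\sigma(c_n)=\frac{A}{(f^{n-1})'(c_1)}\ne0\qquad(n\ge1).$$

*Category.* For $m\ge1$, let $U_m$ be the union of all intervals $(y,z)$ with $|\rho(z)-\rho(y)|>m(z-y)$. This set is open and contains every jump point of $\rho$. Hence $\bigcap_mU_m$ is residual in $K$.

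Suppose $\rho$ is differentiable at $x$. Since $\rho$ is bounded, there is an $m$ with $|\rho(y)-\rho(x)|\le m|y-x|$ for all $y$. By the triangle inequality, $x\notin U_m$. Thus $\rho$ is differentiable at no point of $\bigcap_mU_m$. By Baire's theorem, a residual subset of $K$ is uncountable. ∎

This completes the proof of [CD, Theorem 1.2].

**Remark 3 (other versions of $\rho$).** Suppose $\tilde\rho(y)$ lies between $\rho(y-)$ and $\rho(y+)$ for every $y$. Then $\tilde\rho$ has bounded variation. If $P$ is a polynomial, a bound $|\rho(y)-P(y)|\le\varepsilon|y-x|^k$ on an open neighbourhood of $x$ passes to one-sided limits, and hence to $\tilde\rho$. The category argument uses only boundedness and the jumps. So the theorem also holds with $\rho_0=\tilde\rho$.

**Remark 4 (more branches).** Parts (i) and (ii) hold for every invariant density of any piecewise $C^{k+1}$ interval map with finitely many branches and $\inf|f'|>1$, continuous or not. Use one letter for each branch. In the definition of $S_n$, replace $\{0,c,1\}$ by the set consisting of $0$, $1$ and the one-sided limits of $f$ at the ends of the branches. Then $\#S_n\le C(n+1)$, (F1) and (F2) still hold, and the proofs are unchanged.

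## 6. The variation of the last coefficient

**Proof of (ii) for $j=k$.** Suppose the $f_i^{(k+1)}$ have bounded variation. The extensions in Section 2 keep this property. Then $g_i^{(k)}$ has bounded variation on $\mathbb R$, because $g_i^{(k)}\circ f_i$ is a polynomial in $1/f_i',f_i'',\dots,f_i^{(k+1)}$.

We repeat the argument with the norm
$$\|h\|_*=\|h\|_k+\frac{\operatorname{var}_I h^{(k)}}{(k+1)!}.$$
The functions in $C^k(I)$ with $\|h\|_*<\infty$ form a Banach space. The norm is submultiplicative by Leibniz's rule and the inequality $\operatorname{var}(uv)\le\sup|u|\operatorname{var}v+\sup|v|\operatorname{var}u$.

Only Lemma 1(a) needs checking. By the chain rule,
$$(g_i\circ\psi_w)^{(k)}=\sum_{l=1}^k(g_i^{(l)}\circ\psi_w)\,Q_l(\psi_w',\dots,\psi_w^{(k)}),$$
where the $Q_l$ are fixed polynomials without constant term. In each summand, the first factor has supremum and variation at most $C$, since $\psi_w$ is monotone. The second factor has $C^1(I)$ norm at most $C\lambda^{-|w|}$, by Lemma 1(b) for $\|\cdot\|_k$. Thus (a) holds for $\|\cdot\|_*$, and (b) follows by the same product argument as before.

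The proof of Proposition 2 now applies verbatim with $\|\cdot\|_*$. In this norm (5) holds for $j=k$ too, so Section 4 shows that $\rho_k$ has bounded variation. ∎

**The extra hypothesis cannot be dropped.** Given $k\ge1$, choose $u\in C^k(I)$ with $u^{(k)}(x)=x\sin(1/x)$ and $\int_Iu=0$. Choose $\varepsilon>0$ with $\varepsilon|u|\le1/4$, and put
$$H(x)=\int_0^x(1+\varepsilon u(t))\,dt,\qquad T(x)=1-|2x-1|,\qquad f=H^{-1}\circ T\circ H.$$
Then $H$ is a $C^{k+1}$ diffeomorphism of $I$. The map $f$ is unimodal and mixing, has $C^{k+1}$ branches, and satisfies $|f'|=2H'/(H'\circ f)\ge6/5$. Since $T$ preserves Lebesgue measure, the invariant density of $f$ is $H'=1+\varepsilon u$.

Suppose $\rho_0=\rho,\rho_1,\dots,\rho_k$ are any functions with $\rho_j'=\rho_{j+1}$ a.e. for $j<k$. Two functions that agree a.e. and are differentiable a.e. have the same derivative a.e. By induction,
$$\rho_k(x)=\varepsilon x\sin(1/x)\qquad\text{a.e.}$$
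The right side is continuous and has infinite variation, so it has infinite variation on every dense subset of $I$. Hence $\rho_k$ does not have bounded variation.
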